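\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\nj}{n_{\rm j}}
\newcommand{\nx}{n_{\rm x}}
\begin{document}
\title{Exact Entropy of the Octagonal Random Tiling at Arbitrary Phason Strain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the random tiling by squares and hexagons, or equivalently by
rectangles and triangles, that has an eight-fold symmetric phase. Its entropy
has been known exactly on one line of a three-dimensional phase diagram. We
solve the Bethe Ansatz equations in the {\em whole} phase diagram, including
the two-fold phase. The tile densities and the entropy are given by
geometrically convergent series in two Hankel matrices. We prove that the Bethe
roots have the required distribution and that they yield the largest
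eigenvalue. The solution shows that the entropy is unchanged when the trace of
the phason strain is reversed, although this is not a geometric symmetry.
\end{abstract}
\maketitle

A quasicrystal may owe its stability to the many ways in which its building
blocks can be rearranged~\cite{Elser,Henley}. Random tilings make this idea
precise. One counts all coverings of the plane by a few kinds of tile and asks
for the entropy per area as a function of the phason strain. The residual
entropy and the elastic constants are the first Taylor coefficients of this
function. The rest of it describes the phases with which the quasicrystal
competes.

Exact results go back to Widom's Bethe Ansatz (BA) for the square-triangle
tiling~\cite{Widom} and to Kalugin's solution of the resulting
equations~\cite{Kalugin}. De Gier and Nienhuis~\cite{GN1,GN2} carried this over
to the octagonal tiling of Cockayne~\cite{Cockayne}. Kalugin's method has since
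been applied to a decagonal tiling~\cite{GN3} and to trimers~\cite{VN}, and
Nienhuis~\cite{Nienhuis} has rederived the octagonal BA in another
representation. The method works only at special densities. In the octagonal
case it needs the two curves of Bethe roots to have the same end points. This
gave the entropy on one line, the four-fold phase, and to second order around
the eight-fold point. The two-fold phase was obtained numerically, and the
pattern of the roots was also inferred from numerical data. To our knowledge
these results have not been extended.

In this letter we obtain the entropy for all three components of the strain,
without any assumption on the roots. Our route is the one that Bufetov and
Obukhov~\cite{BO} recently took for square ice in a field, building on
Ref.~\cite{DC}: solve the integral equations on a convenient contour, recover
the root curve as a level set, and identify the largest eigenvalue by
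continuation. Here there are two root curves, and the main difficulty is to
show that they do not collide. The necessary estimates are in the appendices.

The tiles are $1\times\sqrt2$ rectangles and right isosceles triangles with
unit legs. The two dissections of a unit square count as one. As in
Ref.~\cite{GN1}, the rectangles $R_s$ and $R_l$ have a short and a long
horizontal side, and $R_\pm$ have their short side at an angle $\pm\pi/4$. We
write $t_1$ for the triangles with a horizontal leg and $t_2$ for the others.

We use the lattice representation of Refs.~\cite{GN1,GN2} on a cylinder with
$N$ sites per row. The short and long horizontal edges form $n_s$ and $n_l$
domain walls between regions of $R_+$. A free $s$-wall advances one site per
layer and a free $l$-wall stands still. They can cross in two ways. In a
{\em jump} the $s$-wall gains one site. In an {\em exchange}, which takes two
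layers, each wall loses one site. A jump creates $R_l$ and an exchange creates
$R_s$, while $R_-$ is a jump and an exchange with the same $l$-wall.

Let $\nj$ and $\nx$ be the numbers of jumps and exchanges per layer. A free
wall lays down two triangles per layer. A jump removes two $t_2$ and an
exchange removes four $t_1$. The tile numbers per layer therefore obey
\begin{equation}
\begin{gathered}
\Delta_\pm\equiv n_{R_+}-n_{R_-}=N-n_s-n_l,\qquad
\Delta_{ls}\equiv n_{R_l}-n_{R_s}=\nj-\nx,\\
n_{t_1}=2n_s-4\nx,\qquad n_{t_2}=2n_l-2\nj,\qquad
n_{\rm rect}=\Delta_\pm+\nj+\nx .
\end{gathered}\label{counts}
\end{equation}
An $s$-wall crosses an $l$-wall once for every $N$ sites of relative
displacement. Summing over all pairs gives
\begin{equation}
N(\nj+\nx)=n_l(n_s+\nj-\nx)+n_s\nx ,\label{kin}
\end{equation}
so three densities are independent. The area of a layer is
${\cal A}=(n_{t_1}+n_{t_2})/2+\sqrt2\,n_{\rm rect}$, and $\alpha_t$ denotes the
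fraction covered by triangles.

The phason strain ${\bf E}$ is the mean gradient of the map that multiplies the
unit edge at angle $j\pi/4$ by $(-1)^j$. Averaging over the tiles one finds
\begin{equation}
{\cal A}\,{\bf E}=\frac{n_{t_1}-n_{t_2}}2\,{\bf 1}
-\sqrt2\begin{pmatrix}\Delta_{ls}&\Delta_\pm\\ \Delta_\pm&-\Delta_{ls}\end{pmatrix}.
\end{equation}
Equation (\ref{kin}) is equivalent to $\det{\bf E}=2\alpha_t-1$, so ${\bf E}$
determines the densities. Rotations and reflections act on
$(\Delta_\pm,\Delta_{ls})$ as the symmetries of a square. Unless both vanish,
which is the line already solved, we can orient the cylinder so that
\begin{equation}
\Delta_\pm>0,\qquad \Delta_{ls}\ge0,\qquad \nx>0.\label{region}
\end{equation}
The remaining case $\nx=0$ is deterministic and has zero entropy.

The $s$-walls come in two conserved species, odd and even. Following
Ref.~\cite{GN2} we take $m=n_s/2$ of each, with $N+n_l$ even, and give every
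exchange a weight $\ee^\eta$. We call a row {\em plain} if no crossing is in
progress on it. Let $\Lambda$ be the growth rate per layer of the partition sum
on a long cylinder that begins and ends with plain rows. It is the largest
eigenvalue of the transfer matrix ${\bf T}$ on the rows that occur in this sum.
If $f(\eta)$ is the limit of $N^{-1}\log\Lambda$ at fixed $Q_s=n_s/N$ and
$Q_l=n_l/N$, then $\nx/N=f'$, and the entropy per site is $f-\eta f'$.

We take over the BA from Ref.~\cite{GN2}, Eqs.~(12), (13), (56) and
(60)--(63), giving odd and even walls the same momenta. It states the
following. Let $u_1,\dots,u_m$ and $w_1,\dots,w_{n_l}$ satisfy
\begin{equation}
u_i^N=(-1)^{m-1}\prod_j\Big(u_i+\frac{\ee^\eta}{u_iw_j}\Big),\qquad
w_j^{-N}=(-1)^{n_l-1}\prod_i\Big(u_i+\frac{\ee^\eta}{u_iw_j}\Big)^2 .\label{BAE}
\end{equation}
Then there is a vector $\chi$ with ${\bf T}\chi=(\prod_iu_i^2)\chi$. On plain
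rows it is a sum of plane waves with wave factors $u_i$ and $w_j$. The
amplitudes are antisymmetric within each of the three species, and they acquire
a factor $u+\ee^\eta/(uw)$ when an $s$-wall passes an $l$-wall.

Put $u_i^2=\ee^{p(x_i)}$ and $w_j^{-1}=\ee^{q(y_j)}$, where $x_i$ and $y_j$ are
the midpoints of the divisions of $[-\frac12,\frac12]$ into $m$ and $n_l$ equal
parts. Then (\ref{BAE}) holds if
\begin{equation}
\begin{aligned}
\tfrac12(1-Q_l)\,p(x)-Q_l\big\langle\log(1+\ee^{\eta+q(y)-p(x)})\big\rangle_y
&=\pi\ii Q_sx,\\
q(y)-f-Q_s\big\langle\log(1+\ee^{\eta+q(y)-p(x)})\big\rangle_x
&=2\pi\ii Q_ly,\qquad f=\tfrac12Q_s\langle p\rangle .
\end{aligned}\label{logBAE}
\end{equation}
The brackets are averages over these points, and become integrals as
$N\to\infty$.

We now state the solution. It is parametrized by two angles
$\theta_s,\theta_l$ and a radius $r$. With $\lambda=\sqrt2$ throughout, let
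\begin{equation}
h_n(\theta)=\frac{\lambda\,r^n\sin n\theta}{\pi n},\qquad
h_0(\theta)=\frac{\lambda\theta}{\pi},
\end{equation}
and consider, for given $s_0$ and $l_0$, the linear system
\begin{equation}
l_j=\sum_{i\ge0}h_{i+j}(\theta_s)\,s_i,\qquad
s_j=\sum_{i\ge0}h_{i+j}(\theta_l)\,l_i\qquad(j\ge1).\label{hankel}
\end{equation}
For $\nu=s,l$ introduce the vector ${\bf h}_\nu=(h_j(\theta_\nu))_{j\ge1}$ and
the Hankel matrix ${\bf H}_\nu=(h_{i+j}(\theta_\nu))_{i,j\ge1}$. The solutions
with $(s_0,l_0)=(1,0)$ and $(0,1)$ are
\begin{equation}
l^{(1)}=\sum_{n\ge0}({\bf H}_s{\bf H}_l)^n{\bf h}_s,\quad
s^{(1)}={\bf H}_l\,l^{(1)},\qquad
s^{(2)}=\sum_{n\ge0}({\bf H}_l{\bf H}_s)^n{\bf h}_l,\quad
l^{(2)}={\bf H}_s\,s^{(2)}.\label{series}
\end{equation}
The $n$th terms have norm at most $2^{-n}$ for all $r\le1$. The right-hand
sides of (\ref{hankel}) at $j=0$ define two further numbers
$\hat l=as_0+cl_0$ and $\hat s=cs_0+bl_0$, where
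\begin{equation}
a=h_0(\theta_s)+{\bf h}_s\!\cdot s^{(1)},\quad
b=h_0(\theta_l)+{\bf h}_l\!\cdot l^{(2)},\quad
c={\bf h}_s\!\cdot s^{(2)}={\bf h}_l\!\cdot l^{(1)},\qquad
{\bf M}=\begin{pmatrix}a&c\\c&b\end{pmatrix}.
\end{equation}

The parameters range over the open box $0<\theta_s,\theta_l<\pi$, $0<r<1$,
together with the half face $r=1$, $0<\theta_s<\theta_l<\pi$. Our main result
is that {\em this set corresponds one-to-one to the densities in the region
(\ref{region})}, through
\begin{equation}
\frac{2-c}{N}\,\big(n_{t_1},\,n_{t_2},\,\Delta_\pm,\,\Delta_{ls},\,\nx\big)
=\big(2\det{\bf M},\ 2\det(\lambda-{\bf M}),\ \lambda b-2c-\det{\bf M},\
\lambda a-2c-\det{\bf M},\ c\big),\label{dens}
\end{equation}
and that {\em the entropy per area is} $\sigma_a=S/A$, with
\begin{align}
S&=-2c\log r+\sum_{j\ge1}\frac1j\Big[\,l^{(1)}_js^{(2)}_j+s^{(1)}_jl^{(2)}_j
-c\,r^j\big(s^{(1)}_j\cos j\theta_s+l^{(2)}_j\cos j\theta_l\big)\Big],\label{S}\\
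A&=2+(2-\lambda)(a+b)-2\lambda c-2(\lambda-1)\det{\bf M}.\label{A}
\end{align}
Here $S$ and $A$ are the entropy and the area of $2-c$ lattice sites.

The derivation starts from the continuum form of (\ref{logBAE}). Appendices B
and C show that it has a solution from $\eta=-\infty$ up to the value $\eta_*$
where $\Delta_{ls}$ vanishes, and that this solution gives the limit of
$N^{-1}\log\Lambda$. The points $\xi=\ee^{p}$ and $\psi=-\ee^{\eta+q}$ trace
two disjoint arcs $\Xi$ and $\Psi$, counterclockwise. These are symmetric about
the real axis and cross its positive and negative half respectively. Their
upper end points will be called $z_s$ and $z_l$. With $s_0=(1-Q_l)/\lambda$ and
\begin{equation}
F_s(z)=s_0\log z-\lambda Q_l\langle\log(1-\psi/z)\rangle,\qquad
F_l(z)=\log(-z)-\eta-f-Q_s\langle\log(1-z/\xi)\rangle,\label{F}
\end{equation}
the equations read $F_s(\xi(x))=\lambda\pi\ii Q_sx$ and
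$F_l(\psi(y))=2\pi\ii Q_ly$. We change variables from $x,y$ to $\xi,\psi$. The
pair $G=(G_s,G_l)=z\,dF/dz$ then satisfies, with $l_0=1$,
\begin{equation}
G_s(z)=s_0-\frac{\lambda}{2\pi\ii}\int_\Psi\frac{G_l(\psi)\,d\psi}{z-\psi},\qquad
G_l(z)=l_0+\frac{\lambda}{2\pi\ii}\int_\Xi\frac{z\,G_s(\xi)\,d\xi}{\xi(\xi-z)}.
\label{lin}
\end{equation}
Up to normalization these are the integral equations of Ref.~\cite{GN2}.

By Cauchy's theorem we may replace $\Xi$ and $\Psi$ by arcs of circles around
the origin. We also rescale $z$, writing $\ee^\rho z$ for the old variable, so
that $z_s=r^{-1}\ee^{\ii\theta_s}$ and $z_l=r\ee^{\ii\theta_l}$. Inserting
$G_s=\sum s_jz^{-j}$ and $G_l=\sum l_jz^j$ turns (\ref{lin}) into
(\ref{hankel}), with
\begin{equation}
\hat l=G_l(0)-G_l(\infty),\qquad \hat s=s_0+\lambda l_0-G_s(0).
\end{equation}
We write $G^{(1)}$ and $G^{(2)}$ for the solutions (\ref{series}). From
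(\ref{F}) we have $\hat l=Q_s$ and $\hat s=2s_0$, whence
\begin{equation}
s_0=\frac{b}{2-c},\qquad Q_l=1-\lambda s_0,\qquad Q_s=as_0+c.\label{Q}
\end{equation}

Next let $D=\partial_\eta F$, taken before the rescaling. Differentiating the
BA equations gives
\begin{equation}
\partial_\eta\log\xi=-D_s(\xi)/G_s(\xi),\qquad
\partial_\eta\log\psi=-D_l(\psi)/G_l(\psi).\label{flow}
\end{equation}
When this is used in (\ref{F}), one sees that $D$ also solves (\ref{lin}), with
data $(0,-1-f')$. Moreover $f'=\frac12Q_s\langle\partial_\eta p\rangle
=-\frac12\hat l(D)=\frac12c(1+f')$. Therefore
\begin{equation}
f'=\frac{c}{2-c},\qquad D=-\frac{2}{2-c}\,G^{(2)}.\label{D}
\end{equation}
Equations (\ref{counts}), (\ref{kin}), (\ref{Q}) and (\ref{D}) give
(\ref{dens}) and (\ref{A}).

To find the entropy, define for any real solution of (\ref{hankel})
\begin{equation}
C_s=s_0\log r+\sum_{j\ge1}\frac{s_jr^j\cos j\theta_s}{j},\qquad
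C_l=l_0\log r+\sum_{j\ge1}\frac{l_jr^j\cos j\theta_l}{j}.
\end{equation}
The primitive $\tilde F=s_0\log z+C_s-\sum_{j\ge1}s_jz^{-j}/j$ of $G_s/z$ is
imaginary at $z_s$. It thus takes opposite values at the two ends of $\Xi$, and
$\int_\Xi\tilde F\,d\tilde F=0$. The integrals of $\xi^{-j}$ and of $1$ against
$\lambda\,d\tilde F/2\pi\ii$ are $l_j$ and $\hat l$, so this says that
\begin{equation}
\sum_{j\ge1}\frac{s_jl_j}{j}
=\hat l\,C_s+\frac{\lambda s_0}{2\pi\ii}\int_\Xi\log\xi\,d\tilde F.\label{id}
\end{equation}
In particular $\sum s^{(2)}_jl^{(2)}_j/j=c\,C_s^{(2)}$. Interchanging the two
angles gives $\sum s^{(1)}_jl^{(1)}_j/j=c\,C_l^{(1)}$.

For the Bethe solution $G=s_0G^{(1)}+G^{(2)}$, the conditions
$\re F_s(z_s)=\re F_l(z_l)=0$ give $s_0\rho=C_s$ and $\eta+f=\rho+C_l$. The
right-hand side of (\ref{id}) is then $s_0Q_s\langle p\rangle=2s_0f$. Hence
\begin{equation}
(2-c)(f-\eta f')=\frac1{s_0}\sum_{j\ge1}\frac{s_jl_j}{j}
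-c\Big(\frac{C_s}{s_0}+C_l\Big).
\end{equation}
We expand this in $G^{(1)}$ and $G^{(2)}$. The terms proportional to $s_0$ and
to $1/s_0$ cancel by the two special cases of (\ref{id}), and what remains is
(\ref{S}).

The known line is the limit $r=1$, $\theta_s=\theta_l=\pi/2+\gamma$. There the
end points merge, and $G_s$ and $G_l$ become the combinations of
$[(z-z_s)/(z-\bar z_s)]^{\pm1/4}$ found in Ref.~\cite{GN2}. One has
$a=b=(1+\tan\frac\gamma2)/\lambda$ and $1-c=1/(\lambda\cos\frac\gamma2)$, and
the closed form of Ref.~\cite{GN1} is recovered. At $\gamma=0$, for instance,
$s^{(1)}=l^{(2)}$ and $l^{(1)}=s^{(2)}$ are the Taylor coefficients of the
cosine and the sine of $\frac12\arctan z$. Then $A=4\sqrt2-4$ and
$S=\sqrt2\log4-2\log(1+\sqrt2)$, so that $\sigma_a=0.11936\dots$.

The two-fold phase has $\Delta_{ls}=0$ and $n_{t_1}=n_{t_2}$. It is the line
$r=1$, $\theta_s=\pi-\theta_l=\theta$ with $0<\theta<\pi/2$. On this line
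$v_j=s^{(1)}_j+\ii(-1)^jl^{(1)}_j$ satisfies a single system,
\begin{equation}
v_0=1,\qquad v_j=\ii(-1)^j\sum_{n\ge0}h_{n+j}(\theta)\,v_n\quad(j\ge1),\qquad
a-\ii c=\sum_{n\ge0}h_n(\theta)\,v_n .
\end{equation}
Furthermore $a+b=\lambda$, and $\Delta_{ls}=0$ becomes $a^2+(1-c)^2=1$. In
terms of $\tau=c/a$ we obtain
\begin{equation}
\alpha_t=\frac{2\tau(1-\sqrt2\,\tau)}{[1-(\sqrt2-1)\tau]^2},\qquad
\sigma_a=\frac{1+\tau^2}{2\sqrt2\,[1-(\sqrt2-1)\tau]^2}\;
\re\sum_{j\ge1}\frac{(-1)^jv_j^2-2c\,v_j\cos j\theta}{j}.
\end{equation}
This is the exact curve for $0<\alpha_t<1/2$, which in Fig.~2 of
Ref.~\cite{GN1} is represented by numerical points.

The general solution has two evident symmetries. Replacing both angles by their
supplements sends $(a,b)$ to $(\lambda-a,\lambda-b)$ and leaves $c$, $S$ and
$A$ fixed. By (\ref{dens}) it interchanges $\Delta_\pm$ with $\Delta_{ls}$, and
$n_{t_1}$ with $n_{t_2}$. This is a geometric reflection, so the two
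orientations of the cylinder allowed by (\ref{region}) give the same entropy.
Interchanging $\theta_s$ and $\theta_l$ also leaves $c$, $S$ and $A$ fixed, but
it interchanges only $\Delta_\pm$ and $\Delta_{ls}$. The product of the two
operations interchanges the two kinds of triangle and nothing else. Thus
\begin{equation}
\sigma_a({\bf E})=\sigma_a\big({\bf E}-({\rm Tr}\,{\bf E}){\bf 1}\big).
\label{hidden}
\end{equation}
No rotation or reflection acts on ${\bf E}$ in this way. In particular the
cubic invariant ${\rm Tr}\,{\bf E}\,[(E_{xx}-E_{yy})^2-4E_{xy}^2]$, which
eight-fold symmetry allows, cannot occur in an expansion of the entropy.

To summarize, Eqs.~(\ref{dens})--(\ref{A}) give the entropy of the octagonal
tiling throughout its phase diagram. The only property of the model used
without proof, apart from its lattice representation, is the published BA
(\ref{BAE}). Entropy is understood in the transfer matrix sense specified
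above, and we have not compared different boundary conditions. Two questions
remain. We have not shown from (\ref{S}) that the eight-fold point is the
global maximum of $\sigma_a$, and we know of no combinatorial explanation of
(\ref{hidden}).

\section*{Appendix A: The linear equations}

For $r=1$ the $h_n(\theta)$ are the Fourier coefficients of a function with
values $0$ and $\lambda$. Subtracting $\lambda/2$ changes only $h_0$. So
${\bf H}_s$ and ${\bf H}_l$ are blocks of multiplication operators of norm
$\lambda/2$, and the factors $r^{i+j}$ cannot increase the norm. Hence
(\ref{hankel}) has exactly one square summable solution for given $(s_0,l_0)$.
It is continuous on the closed box, and analytic for $r<1$.

For disjoint arcs, (\ref{lin}) is equivalent to a jump problem on the sphere.
The function $G_s$ is analytic off $\Psi$ and $G_l$ is analytic off $\Xi$, with
at most logarithmic singularities at the end points. Their jumps, left minus
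right, are $\lambda G_l$ and $\lambda G_s$. For two solutions,
$\omega(G,D)=G_sD_l-G_lD_s$ has neither jumps nor poles and is constant. For a
solution that is real on the real axis, $J=\im(\bar G_sG_l)$ has no jumps.
Moving the arcs replaces a solution by its analytic continuation. This does not
affect $\omega$ or $J$, nor $G_s$ near $z_s$, nor $G_l$ near $z_l$.

If $r=1$ and $\theta_s<\theta_l$, then $G\mapsto(G_s(1/z),-G_l(1/z))$ is an
involution on the solutions. It acts on $(s_0,l_0)$ by the matrix with rows
$(1-c,\,\lambda-b)$ and $(a,\,c-1)$, so $(1-c)^2+a(\lambda-b)=1$. By the
symmetry in the two angles and by continuity, we have at $r=1$
\begin{equation}
\lambda a-2c-\det{\bf M}=0\quad(\theta_s\le\theta_l),\qquad
\lambda b-2c-\det{\bf M}=0\quad(\theta_s\ge\theta_l).\label{face}
\end{equation}

Now let $\zeta(z)$ be the M\"obius map of the upper half plane onto the unit
disc with $\zeta(z_s)=k$ and $\zeta(z_l)=-k$, where $0<k<1$. Two disjoint arcs
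that join these points to the circle can be moved onto the real diameter, their
feet sliding along the circle. So we may take $\Xi=[k,1/k]$ and
$\Psi=[-1/k,-k]$, both oriented to the left. The integral equations then have
the kernel $\lambda/[2\pi(x+y)]$, whose norm is at most $\lambda/2<1$ by
Hilbert's inequality. The solutions therefore form a two-dimensional space.

Define $\phi$ by
\begin{equation}
\phi(\zeta)=1+\frac{\lambda}{2\pi}\int_k^{1/k}\frac{\phi(x)\,dx}{x+\zeta},
\qquad \phi_\pm(\zeta)=\phi(\zeta)\pm\phi(1/\zeta).
\end{equation}
Iteration shows that $\phi>0$ on $[k,1/k]$. Hence $\phi$ is decreasing and
larger than $1$ on $(-k,\infty)$, and smaller than $1$ on $(-\infty,-1/k)$. In
particular $\phi_->0$ on $(-k,1)$. The pair $(\phi(\zeta),\ii\phi(-\zeta))$
solves the jump problem, and so does its mirror image in the circle. The real
solutions are thus
\begin{equation}
G_s=\frac{X\phi_+(\zeta)-\ii Y\phi_-(\zeta)}{\phi_+(k)},\qquad
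G_l=\frac{Y\phi_+(-\zeta)+\ii X\phi_-(-\zeta)}{\phi_+(k)},\label{real}
\end{equation}
with $X$ and $Y$ real. At the end points
\begin{equation}
G_s(z_s)=X-\ii\kappa Y,\qquad G_l(z_l)=Y+\ii\kappa X,\qquad
\kappa=\phi_-(k)/\phi_+(k)\in(0,1).\label{ends}
\end{equation}
The constancy of $\omega$ gives
\begin{equation}
\phi_+(\zeta)\phi_+(-\zeta)-\phi_-(\zeta)\phi_-(-\zeta)=4\phi(0)>0.\label{wr}
\end{equation}
If $D$ has coefficients $X',Y'$, then $\omega(G,D)$ is a positive multiple of
$\Omega=XY'-X'Y$. In particular $\omega(G^{(1)},G^{(2)})=1-c$ never vanishes
for disjoint arcs, and $c<1$ by continuity from $r=0$.

Since $\phi_-/\phi_+$ has a negative derivative at $k$, Eq.~(\ref{real}) also
gives, with $w=\log z$,
\begin{equation}
G_s\,\partial_wD_s-D_s\,\partial_wG_s=\ii\beta\,\Omega\,\frac{d\zeta}{dw}
\quad\mbox{at }z_s,\qquad\beta>0.\label{force}
\end{equation}
For $r<1$ we have $\re(d\zeta/dw)>0$ at $z_s$. The reason is that $|z|$
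increases, at a nonzero rate, along the semicircle or vertical line that
corresponds to the real diameter.

Finally we show that $J>0$ in the upper half plane when $XY\ne0$. For
$\zeta=x\in(0,1)$ put $\tilde\phi_\pm=\re\phi_\pm(-x)$. Then
\begin{equation}
\phi_+(k)^2J=X^2\phi_+(x)\,\tilde\phi_-+Y^2\phi_-(x)\,\tilde\phi_+ .
\end{equation}
By (\ref{wr}), $\tilde\phi_-\ge0$ implies $\tilde\phi_+>0$. We already know
that $\tilde\phi_->0$ for $x<k$.

For $x>k$ consider $\zeta\,\omega(G,\partial_\zeta G)$ at $Y=0$. It has no
jumps, vanishes at $\zeta=0$ and is invariant under $\zeta\to1/\zeta$. Its only
singularities are simple poles, which come from the logarithms at the four end
points. This determines it, and gives
\begin{equation}
\phi_+(x)^2\,\frac{d}{dx}\frac{\tilde\phi_-}{\phi_+(x)}
=-\frac{\lambda(1-k^2)}{2\pi}\left[\frac{\phi_+(k)^2}{(x-k)(1-kx)}
-\frac{\phi_-(k)^2}{(x+k)(1+kx)}\right]<0\qquad(k<x<1).
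\end{equation}
As $\tilde\phi_-=0$ at $x=1$, it is positive on $(k,1)$. Negative $x$ are
treated in the same way, with $X$ and $Y$ interchanged.

So $J\ge0$ on the boundaries of both half discs, and $J\to+\infty$ at $\pm k$.
The functions $G_s$ and $G_l$ have no common zero, because $\omega$ is
nondegenerate. For $\im\mu<0$ it follows that $G_l-\mu G_s$ has no zeros on
these boundaries. All this holds for every $0<\lambda\le\sqrt2$. For small
$\lambda$, $G$ differs from a real constant by $O(\lambda)$, apart from the
logarithms at $\pm k$, which have the sign that increases $J$. Thus
$\im(G_l/G_s)\ge-O(\lambda)$, and there are no zeros inside. By the argument
principle there are none at $\lambda=\sqrt2$ either. Hence $J\ge0$, and $J>0$
because $G_l/G_s$ is an open map. In particular $G_s$ and $G_l$ have only real
zeros.

\section*{Appendix B: The root curves}

Fix $Q_s,Q_l>0$ with $Q_s+Q_l<1$. We call a $C^1$ solution of the continuum
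equations (\ref{logBAE}) {\em regular} if $\Xi$ and $\Psi$ are disjoint simple
arcs, symmetric about the real axis, that meet it only at their midpoints and
can be deformed together into the circular arcs. At $\ee^\eta=0$ the functions
$p$ and $q$ are linear, and
\begin{equation}
r=0,\qquad\theta_s=\pi Q_s/(1-Q_l),\qquad\theta_l=\pi(1-Q_l).\label{start}
\end{equation}
These initial angles fill the open square as $Q_s$ and $Q_l$ vary.

At a regular solution with $r\le1$, the linearization of (\ref{logBAE}) in
$C^1$ is multiplication by the nonvanishing functions $G_s/\lambda$ and $G_l$,
plus a compact operator. A null vector would give, as in the derivation of
(\ref{D}), a solution $\delta F$ of (\ref{lin}) with data $(0,-\delta f)$ and
$\delta f=c\,\delta f/2$. Since $c<1$, this forces $\delta F=0$ and then
$\delta p=\delta q=0$. So the linearization is invertible, as it obviously is
at $\ee^\eta=0$. Regular solutions therefore exist for small $\ee^\eta$, and
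they can be continued locally and analytically.

We first follow the end points alone. With $G=s_0G^{(1)}+G^{(2)}$ and $D$ from
(\ref{D}), Eq.~(\ref{flow}) is an analytic differential equation for $z_s$ and
$z_l$. It makes sense whether or not a regular solution exists. Along its
solution we define $F$ as the primitive of $G/z$ with
$F_s(z_s)=\lambda\pi\ii Q_s/2$ and $F_l(z_l)=-\pi\ii Q_l$. The relations
$\hat l=Q_s$, $\hat s=2s_0$ and $\partial_\eta F=D$ hold for small $\ee^\eta$,
and so they persist by analyticity.

We have $\Omega<0$, because $\omega(G,D)=-2s_0(1-c)/(2-c)$. Inserting
(\ref{ends}) in (\ref{flow}) gives
\begin{equation}
\frac{d\theta_s}{d\eta}=\frac{\kappa\,\Omega}{|G_s(z_s)|^2},\qquad
\frac{d\theta_l}{d\eta}=\frac{\kappa\,\Omega}{|G_l(z_l)|^2},\qquad
\frac{d\log r^2}{d\eta}=-\frac{(1-\kappa^4)XY\Omega}{|G_s(z_s)G_l(z_l)|^2}.
\label{ode}
\end{equation}
Since $\partial_\eta G=\partial_wD$, the derivative of $G_s(z_s)^2$ along the
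flow is twice (\ref{force}). Its imaginary part shows that $\kappa XY$
increases as long as $r<1$. Initially $X\approx s_0$ and $Y\approx1$. Hence $X$
and $Y$ stay positive, $r$ increases and both angles decrease.

The parameters therefore tend to a limit in the closed box. Neither angle tends
to zero, for then $\hat l$ or $\hat s$ would vanish. The limit cannot have
$r<1$, since the flow would continue through it. So $r\to1$. By (\ref{face})
the limit has $\theta_s<\theta_l$, because $\Delta_\pm>0$. The vector field is
regular and nonzero there, and the point is reached at a finite $\eta_*$. By
(\ref{face}) again, $\Delta_{ls}=0$ at $\eta_*$.

Let $U=\re F_s$ and $V=\re F_l$. At $\eta_*$ the real $\zeta$-axis is the unit
circle in $z$, and (\ref{real}) gives
$V(z_s)=\int_{\theta_s}^{\theta_l}\im G_l(\ee^{\ii\theta})\,d\theta>0$. Along
the flow
\begin{equation}
\frac{d}{d\eta}V(z_s)=\re\Big(D_l-\frac{G_lD_s}{G_s}\Big)_{z_s}
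=\omega(G,D)\,\re\frac1{G_s(z_s)}<0.
\end{equation}
Consequently $V(z_s)\ge\delta$ for all $\eta\le\eta_*$, with a fixed
$\delta>0$. This is the estimate that keeps the curves apart.

Suppose now that regular solutions exist for $\eta<\eta_0\le\eta_*$, and let
$\eta\uparrow\eta_0$. We use the unscaled variable $z$ of (\ref{F}). The end
points and $f$ converge, since they are given by the flow. We have $U=0$ on
$\Xi$ and $V=0$ on $\Psi$. On the upper half of $\Xi$,
$dV/dx=-\lambda\pi Q_sJ/|G_s|^2<0$, so $V\ge\delta$ on all of $\Xi$.

The arcs stay bounded. Indeed, at the point of $\Xi\cup\Psi$ farthest from the
origin, (\ref{F}) gives either $0\ge s_0\log|z|-\lambda Q_l\log2$ or
$0\ge(1-Q_s)\log|z|-\eta+f-Q_s\log2$.

They also stay away from the origin and from each other. Let $g$ be the Green
function of the complement of $\Xi$, with pole at $0$. The maximum principle
gives $\delta-V\le g$. Near $z=0$ this says that the conformal radius of the
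complement is at least $\ee^{\delta+\eta+f}$. By Koebe's one-quarter
theorem~\cite{Pom}, $\Xi$ stays away from $0$. Then $V=\log|z|+O(1)$ near $0$,
so $\Psi$ does too. On $\Psi$ the same inequality gives $g\ge\delta$. But
Koebe's distortion theorem bounds $g$ by a constant times
${\rm dist}(z,\Xi)^{1/2}$, uniformly, because $\Xi$ is connected, has diameter
at least $2\,\im z_s$ and stays away from the pole. So the distance between the
arcs is bounded below.

It follows that $G_s$ is uniformly bounded in a neighbourhood of $\Xi$ of fixed
width, and likewise $G_l$ near $\Psi$. On $\Xi$ we have
$|\im F_s|\le\pi Q_s/\lambda$, while on the negative axis
$|\im F_s|\ge\pi(1-Q_l)/\lambda$. On $\Psi$ we have $|\im F_l|\le\pi Q_l$,
while on the positive axis $|\im F_l|\ge\pi(1-Q_s)$. Since $Q_s+Q_l<1$, each
arc stays away from the opposite half axis.

By Appendix A, $G_s$ has no zeros off the real axis. It has none on the
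positive axis either. There are none for small $\ee^\eta$, the values $G_s(0)$
and $G_s(\infty)$ are positive, and by Hurwitz's theorem a first positive zero
would be a limit of non-real ones. Take a subsequence along which the arcs
converge as sets and $G_s$ converges near the limit of $\Xi$. The limit
function is not identically zero, because $F_s(z_s)-F_s(\bar z_s)$ is fixed. By
Hurwitz's theorem it has no zeros there. The same holds for $G_l$ near $\Psi$.

Thus $p'=\lambda\pi\ii Q_s/G_s(\xi)$ and $q'=2\pi\ii Q_l/G_l(\psi)$ are bounded
and equicontinuous, and a subsequence converges in $C^1$. The limiting arcs are
simple and meet the real axis only once, since $\im F_s$ and $\im F_l$ are
strictly monotone along them. The solution is therefore regular at $\eta_0$,
and it continues up to $\eta_*$.

By Appendix C, $f$ is convex. It is also analytic and not linear, so $\nx$
increases strictly along the path. It starts at zero and ends at the value
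where $\Delta_{ls}=0$. By (\ref{kin}), $\Delta_{ls}$ decreases with $\nx$.
Hence every set of densities in (\ref{region}) occurs exactly once on these
paths.

It remains to show that the paths fill the box. They do not meet, because a
point determines $Q_s$ and $Q_l$ by (\ref{Q}). For fixed $r<1$, the map from
the initial angles (\ref{start}) to the angles at $r$ is thus a continuous
injection of the open square into itself. It is onto if paths that start near
the boundary of the square stay near it. Small angles stay small by
(\ref{ode}). On the other two faces the series (\ref{series}) terminate, and
\begin{equation}
\begin{aligned}
\theta_s=\pi:&\quad X=\tfrac\lambda\pi\big[\tfrac12\theta_l
-\arg(1+r^2\ee^{\ii\theta_l})\big],\quad Y=1,\\
\theta_l=\pi:&\quad X=1/\lambda,\quad
Y=1-\tfrac1\pi\arg(1+r^2\ee^{\ii\theta_s}).
\end{aligned}
\end{equation}
These values are positive. Also $\kappa=-\im G_s(z_s)/Y$ is $O(r^2)$ and
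vanishes on these faces. So $d\theta_s/dr$ and $d\theta_l/dr$ are analytic near
the faces and vanish on them, which proves the claim.

On the half face $r=1$, $\theta_s<\theta_l$, we have $X,Y\ge0$ by continuity.
If $X$ or $Y$ vanished, then by (\ref{real}) $G_s$ or $G_l$ would be odd under
$z\to1/z$. This is impossible, since $G_s(0)+G_s(\infty)=\lambda$ and
$G_l(0)+G_l(\infty)=2-Q_s$. So $dr/d\eta>0$, and each point of the half face is
the end of a path.

\section*{Appendix C: The largest eigenvalue}

At finite $N$ we still read (\ref{logBAE}) as equations for $C^1$ functions $p$
and $q$, now with discrete averages. Consider a small complex neighbourhood of
the compact branch $0\le\ee^\eta\le\ee^{\eta_*}$ of Appendix B. There the
integrands and their derivatives are uniformly Lipschitz in the variable that
is averaged. The discrete equations and their linearizations therefore converge
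uniformly to the continuum ones, and the latter are invertible along the
branch.

For large $N$ the contraction principle gives a unique nearby solution. It is
analytic in $\ee^\eta$ and has the same conjugation symmetry. Its values at
$x_i$ and $y_j$ solve (\ref{BAE}). The number $\Lambda_B=\prod u_i^2$ is real
and analytic along the branch, and $N^{-1}\log\Lambda_B$ converges to $f$,
together with its derivatives. We must show that $\Lambda=\Lambda_B$.

At $\ee^\eta=0$ the $u_i$ are consecutive roots of $u^{N-n_l}=(-1)^{m-1}$, and
the $w_j$ are consecutive roots of $w^N=(-1)^{n_l-1}$, both placed
symmetrically around $1$. On plain rows $\chi$ is then a product of three
Vandermonde determinants. One contains the positions of the $l$-walls on the
ring of $N$ sites. The other two contain those of the odd and the even
$s$-walls on the ring of $N-n_l$ sites that is left when the $l$-walls are
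deleted. Up to a constant, each determinant is a product of sines of angles in
$(0,\pi)$. After normalizing and taking the real part, $\chi$ is thus positive
on all plain rows, for fixed $N$ and small $\ee^\eta$.

Share the weight of each exchange equally between its two layers, and write
${\bf T}$ in blocks, with index 1 for the plain rows and 2 for the others. Then
${\bf T}_{22}=O(\ee^{\eta/2})$, while $\Lambda_B$ is close to 1. For small
$\ee^\eta$ the matrix
\begin{equation}
{\bf K}={\bf T}_{11}+{\bf T}_{12}(\Lambda_B-{\bf T}_{22})^{-1}{\bf T}_{21}
\end{equation}
is nonnegative and has a positive right eigenvector with eigenvalue
$\Lambda_B$. Rotating the tiling by $\pi$ transposes ${\bf T}$ and permutes the
plain rows, so ${\bf K}$ has a positive left eigenvector as well. It is
therefore a direct sum of irreducible matrices, each with Perron eigenvalue
$\Lambda_B$.

It follows that the rows occurring in the partition sum split into irreducible
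blocks of ${\bf T}$, each with Perron eigenvalue $\Lambda_B$. These blocks do
not depend on $\eta$. Their Perron eigenvalues are simple, and hence analytic
for all real $\eta$. They agree with $\Lambda_B$ for small $\ee^\eta$, and so
$\Lambda=\Lambda_B$ for all $\eta\le\eta_*$.

\end{document}
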